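\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\pf{\noindent {\it Proof.} }
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{The $q$-Faulhaber Formula in Lowest Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $[n]=(1-q^n)/(1-q)$ and
$$
S_{m,n}(q)=\sum_{k=1}^{n}\frac{[2k]}{[2]}[k]^{m-1}q^{\frac{m+1}{2}(n-k)}.
$$
Guo and Zeng expanded $S_{2m+1,n}(q)$ in powers of $[n][n+1]$, with the
$k$-th coefficient written over the denominator $[m+1][m]\cdots[m+1-k]$.
We show that this product can be replaced by the least common multiple of its
factors, and that the new denominator is optimal. For all $1\le k<m$ it is exactly
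the least common denominator of the $k$-th and $(k-1)$-th coefficients. Apart
from an explicit factor $1+q$, it is the reduced denominator of the $k$-th
coefficient for all but $o(m)$ values of $k$. For $S_{2m,n}(q)$ we determine the
reduced denominator of every coefficient.
\end{abstract}

\section{Introduction}
Faulhaber's theorem expresses a sum of odd powers of $1,2,\ldots,n$ as a polynomial
in $n(n+1)$; see Knuth~\cite{Knuth} for its history. For instance,
$$
1^5+2^5+\cdots+n^5=\frac16\,n^3(n+1)^3-\frac1{12}\,n^2(n+1)^2 .
$$
For small exponents, $q$-analogues were found by Garrett and Hummel~\cite{GH},
Warnaar~\cite{Warnaar} and Schlosser~\cite{Schlosser}. The general case is due to
Guo and Zeng~\cite{GZ}. Put $[n]=(1-q^n)/(1-q)$ and
$$
S_{m,n}(q)=\sum_{k=1}^{n}\frac{[2k]}{[2]}[k]^{m-1}q^{\frac{m+1}{2}(n-k)}.
$$
Their main theorem states that, for $m\ge1$,
\begin{equation}\label{eq:odd}
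S_{2m+1,n}(q)=\frac1{[2]}\sum_{k=0}^{m-1}(-1)^kA_{m,k}(q)\,([n][n+1])^{m+1-k}q^{kn},
\end{equation}
where
\begin{equation}\label{eq:A}
A_{m,k}(q)=\frac{P_{m,k}(q)}{[m+1][m]\cdots[m+1-k]},\qquad P_{m,k}(q)\in\mathbb Z[q].
\end{equation}
Later Rubey~\cite{Rubey} and Guo, Rubey and Zeng~\cite{GRZ} interpreted the
numerators $P_{m,k}(q)$ by nonintersecting lattice paths. In particular, their
coefficients are nonnegative and symmetric.

The fraction \eqref{eq:A} is in general far from reduced. For example,
$$
A_{5,3}(q)=\frac{2(q+1)^2(q^2+q+1)(7q^2+11q+7)}{[6][5][4][3]}
=\frac{2(7q^2+11q+7)}{\Phi_3\Phi_4\Phi_5\Phi_6},
$$
where $\Phi_d=\Phi_d(q)$ is the $d$-th cyclotomic polynomial. We ask for the true
denominator. The same question is answered for Bernoulli numbers by the von
Staudt--Clausen theorem, of which Carlitz~\cite{Carlitz} gave an analogue for his
$q$-Bernoulli numbers. For ordinary power sums, as polynomials in $n$, it is
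answered by Kellner and Sondow~\cite{KS}.

For $0\le k<m$, let $D_{m,k}$ be the monic denominator of $A_{m,k}(q)$ in lowest
terms. Let $\mathcal D_{m,k}$ be the set of integers $d\ge2$ dividing at least one of
$m+1-k,\ldots,m+1$, and put
$$
L_{m,k}=\lcm\bigl([m+1],[m],\ldots,[m+1-k]\bigr)=\prod_{d\in\mathcal D_{m,k}}\Phi_d .
$$
Let $L^*_{m,k}$ be the same product, except that $d=2$ is left out when $m-k$ is even.
We write $\varphi$ for Euler's function. Our results are the following.

\begin{thm}\label{thm:all}
For $0\le k<m$, there exist polynomials $P^*_{m,k}(q)\in\mathbb Z[q]$ such that
$A_{m,k}=P^*_{m,k}/L^*_{m,k}$. More precisely,
$$
D_{m,k}=L^*_{m,k}\Big/\prod_{d\in E_{m,k}}\Phi_d ,
$$
where $E_{m,k}$ is a possibly empty set of even integers $d$ with $4\le d\le k$ and
$\varphi(d)<m-k$. Furthermore, for all $1\le k<m$,
\begin{equation}\label{eq:pair}
\lcm(D_{m,k-1},D_{m,k})=L_{m,k}.
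\end{equation}
\end{thm}

In particular, the least common denominator of $A_{m,0},\ldots,A_{m,m-1}$ is exactly
$\Phi_2\Phi_3\cdots\Phi_{m+1}$, whereas \eqref{eq:A} gives $[2][3]\cdots[m+1]$.
At $q=1$ these are $\lcm(1,\ldots,m+1)$ and $(m+1)!$, respectively. The next two
theorems show that $E_{m,k}$ is always negligible and almost always empty.

\begin{thm}\label{thm:small}
Let $\varepsilon>0$. If $m$ is large enough and
$\varepsilon m\le k\le(1-\varepsilon)m$, then every $d\in E_{m,k}$ is less than
$m^{\varepsilon}$. Furthermore, as $m\to\infty$, we have
$\deg D_{m,k}=(1-o(1))\deg L_{m,k}$ uniformly for $0\le k<m$.
\end{thm}

\begin{thm}\label{thm:almost}
The equality $D_{m,k}=L^*_{m,k}$ holds
\begin{itemize}
\item[\rm(i)] for all but $o(m)$ values of $k\in\{0,\ldots,m-1\}$, as $m\to\infty$;
\item[\rm(ii)] for all but at most $k(k+1)(k+2)/4$ values of $m>k$, for each fixed $k$.
\end{itemize}
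\end{thm}

We have not been able to prove that $E_{m,k}$ is always empty. For even powers,
however, the answer is complete. Here the formula of Guo and Zeng
\cite[Theorem 1.2]{GZ} (see also \cite{GRZ}) is
$$
S_{2m,n}(q)=\frac{1-q^{n+\frac12}}{(1-q^{\frac12})[2]}
\sum_{k=0}^{m-1}(-1)^k\widetilde A_{m,k}(q^{\frac12})\,([n][n+1])^{m-k}q^{kn},
$$
where
\begin{equation}\label{eq:At}
\widetilde A_{m,k}(q)=\frac{Q_{m,k}(q)}{[2m+1][2m-1]\cdots[2m+1-2k]},
\qquad Q_{m,k}(q)\in\mathbb Z[q].
\end{equation}

\begin{thm}\label{thm:even}
For $0\le k<m$, the reduced denominator of $\widetilde A_{m,k}(q)$ is
$$
\lcm\bigl([2m+1],[2m-1],\ldots,[2m+1-2k]\bigr),
$$
unless $k=m-2\ge2$, in which case it is this polynomial divided by $1+q+q^2$.
\end{thm}

That $D_{m,k}$ divides $L_{m,k}$ is a quick consequence of the explicit formula in
\cite{GZ}. The work lies in showing that the remaining poles do not cancel. We
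identify their residues with Taylor coefficients of a real-rooted polynomial
composed with a Chebyshev polynomial. At roots of unity of odd order these
coefficients are positive. At roots of even order they oscillate, and we use
Descartes' rule of signs, Galois conjugation and a saddle point estimate. The
estimate is combined with the divided difference method for lattice points near a
curve, which goes back to Jarn\'{\i}k~\cite{Jarnik}; see also Huxley and
Sargos~\cite{HS}.

The residues are studied in Section~\ref{sec:lem}, and the theorems are proved in
Section~\ref{sec:proof}. Section~\ref{sec:table} lists the first reduced
coefficients, and Section~\ref{sec:rem} discusses the case left open.

\section{Some Preliminary Lemmas}\label{sec:lem}
Throughout we write
$$
M=m+1,\qquad j=M-k,
$$
so that $2\le j\le M$. We use the Gegenbauer and Chebyshev polynomials defined by
$$
\sum_{n\ge0}C_n^{(\lambda)}(x)s^n=(1-2xs+s^2)^{-\lambda},\quad
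T_a(\cos\xi)=\cos a\xi,\quad V_a(\cos\xi)=\frac{\cos(a+\frac12)\xi}{\cos\frac12\xi}.
$$
Since $V_a=C^{(1)}_a-C^{(1)}_{a-1}$, the usual differentiation formulas
\cite[\S4.7]{Szego} give
\begin{equation}\label{eq:der}
\frac{d^jT_a}{dx^j}=2^{j-1}(j-1)!\,a\,C^{(j)}_{a-j},\qquad
\frac{d^lV_a}{dx^l}=2^l\,l!\,\bigl(C^{(l+1)}_{a-l}-C^{(l+1)}_{a-l-1}\bigr).
\end{equation}
Let $h^{(j)}_n(q)$ be the coefficient of $s^n$ in $(1-s)^{-j}(1-qs)^{-j}$. In view of
$\binom{N-2}r-\binom{N-2}{r-2}=\frac{N-2r}N\binom Nr$, the explicit formulas in
\cite[Theorems 1.1 and 1.2]{GZ} take the following form, where $l=m-k$:
\begin{align}
A_{m,k}(q)&=\frac{(1-q)^{1-2k}}{Mj}\sum_{a=j}^M\frac{(-1)^{a-j}a^2}{1-q^a}
\binom{2M}{M-a}h^{(j)}_{a-j}(q),\label{eq:expl}\\[5pt]
\widetilde A_{m,k}(q)&=\frac{1-q}{(2m+1)(1-q^2)^{2k}}\sum_{a=l}^m
\frac{(-1)^{a-l}(2a+1)}{1-q^{2a+1}}\binom{2m+1}{m-a}\nonumber\\
&\qquad\times\Bigl(h^{(l+1)}_{a-l}(q^2)+q\,h^{(l+1)}_{a-l-1}(q^2)\Bigr).\label{eq:explt}
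\end{align}
For given $M$ and $d\ge2$, put $x_0=\cos(\pi/d)$ and
\begin{equation}\label{eq:rho}
\rho_j(x)=\sum_{\substack{j\le a\le M\\ d\mid a}}(-1)^{a+a/d}\,a\binom{2M}{M-a}C^{(j)}_{a-j}(x).
\end{equation}

\begin{lem}\label{lem:res}
The polynomial $D_{m,k}$ divides $L_{m,k}$, and $\Phi_d\mid D_{m,k}$ if and only if
$\rho_j(x_0)\ne0$. If $d$ is even and $\Phi_d\nmid D_{m,k}$, then
$\rho_j(\cos(p\pi/d))=0$ for every $p$ prime to $d$.
\end{lem}
\pf By \eqref{eq:A}, every pole of $A_{m,k}$ is a zero of $L_{m,k}$. By
\eqref{eq:expl}, these poles are simple. This proves the first claim.

For $q=e^{2i\theta}$ we have
$h^{(j)}_{a-j}(q)=e^{i(a-j)\theta}C^{(j)}_{a-j}(\cos\theta)$. Take $\theta=p\pi/d$
with $p$ odd and prime to $d$, and let $\zeta=e^{2i\theta}$. Only the terms of
\eqref{eq:expl} with $d\mid a$ can be singular at $\zeta$. For these, $a/(1-q^a)$
has residue $-\zeta$, and $(-e^{i\theta})^a=(-1)^{a+a/d}$. So the residue of
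$A_{m,k}$ at $\zeta$ is a nonzero multiple of $\rho_j(\cos\theta)$. Finally, since
$A_{m,k}\in\mathbb Q(q)$, either all primitive $d$-th roots of unity are poles or
none is. \qed

\begin{lem}\label{lem:zeros}
All zeros of the following polynomials are real and less than $-1$:
\begin{align*}
\Pi(z)&=\sum_{b\in\mathbb Z}\binom{2M}{M-db}T_{|b|}(z) &&(2\le d\le M),\\
\widetilde\Pi(z)&=\sum_{b\ge0}\binom{2m+1}{m-e-db}V_b(z) &&(d=2e+1,\ 1\le e\le m).
\end{align*}
\end{lem}
\pf By the theorem of Aissen, Schoenberg and Whitney~\cite{ASW}, a polynomial
$\sum a_nt^n$ with $a_n\ge0$ has only real zeros if and only if all minors of the
matrix $(a_{n-n'})$ are nonnegative. Passing to a submatrix, we see that
$\sum_n\binom N{r+dn}t^n$ has only real zeros for $0\le r<d$. Now, if $z=(t+t^{-1})/2$, then
$$
\Pi(z)=\sum_{b\in\mathbb Z}\binom{2M}{M-db}t^{-b},\qquad
(1+t)\widetilde\Pi(z)=\sum_{b\in\mathbb Z}\binom{2m+1}{m-e-db}t^{-b}.
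$$
Hence every zero $z$ comes from some $t<0$, and so $z\le-1$. Moreover,
$$
\Pi(-1)=\frac1d\sum_{\omega^d=-1}|1+\omega|^{2M}>0 .
$$
Since $V_b(-1)=(-1)^b(2b+1)$, we also have
\begin{align*}
\frac{d}{2m+1}\widetilde\Pi(-1)
&=\sum_{n\in\mathbb Z}\frac{(4n+1)d}{2m+1}\binom{2m+1}{m-e-2dn}\\
&=\sum_{n\in\mathbb Z}\left[\binom{2m}{m-e-2dn}-\binom{2m}{m-e-1-2dn}\right].
\end{align*}
By the reflection principle, this is the number of walks from $0$ to $d-1$ with $2m$
steps $\pm1$ that avoid $\pm d$. This number is positive. \qed

\medskip
The zeros of $1+T_d$ are $\cos((2n-1)\pi/d)$ for $1\le n\le d$. The largest is
$x_0$, and it is double. Therefore
\begin{equation}\label{eq:Z}
Z(u):=1+T_d(x_0+u)=2^{d-1}u^2\prod_{n=1}^{d-2}(u+u_n)\quad\text{with all }u_n>0 .
\end{equation}
Thus the coefficient of $u^j$ in $Z(u)^b$ is positive for $2b\le j\le db$, and is zero otherwise.

\begin{lem}\label{lem:sign}
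Let $d\in\mathcal D_{m,k}$.
\begin{itemize}
\item[\rm(a)] If $d$ is odd, then $\rho_j(x_0)>0$.
\item[\rm(b)] If $d=2$, then $\rho_j(x_0)\ne0$ if and only if $j$ is even.
\item[\rm(c)] If $d\ge4$ is even and $\rho_j(x_0)=0$, then $d\le k$,
$\rho_{j+1}(x_0)\ne0$ and $\varphi(d)\le j-2$.
\end{itemize}
\end{lem}
\pf Put $B=\lfloor M/d\rfloor$. The hypothesis means that $2\le j\le dB$. Let
$$
R(u)=\Pi\bigl((-1)^{d+1}T_d(x_0+u)\bigr)
=\sum_{b\in\mathbb Z}(-1)^{(d+1)b}\binom{2M}{M-db}T_{d|b|}(x_0+u).
$$
By \eqref{eq:der}, the coefficient of $u^j$ in $R(u)$ is $2^j\rho_j(x_0)/j$. By
Lemma~\ref{lem:zeros},
$$
R(u)=\nu_0\prod_{n=1}^B\bigl(\nu_n+(-1)^{d+1}Z(u)\bigr)=\sum_{b=0}^B(-1)^{(d+1)b}c_bZ(u)^b,
$$
with all $\nu_n>0$ and all $c_b>0$. For $d\ge3$ the intervals $2b\le j\le db$, with
$1\le b\le B$, cover $\{2,\ldots,dB\}$. This gives (a). For $d=2$ we have $Z(u)=2u^2$,
which gives (b).

Let $d\ge4$ be even and $\rho_j(x_0)=0$. If $j>d(B-1)$, then $j\ge2B$ and exactly one
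power of $Z$ contributes to $u^j$, which is impossible. So $j\le d(B-1)$, and $k\ge d$.

Let $\var f$ denote the number of sign changes in the coefficients of $f$. Since $Z$
increases from $0$ to $\infty$ for $u\ge0$, the polynomial $R$ has $B$ positive zeros
counted with multiplicity. Descartes' rule gives $\var R(u)\ge B$. Next define
$$
f_B=(-1)^Bc_B,\qquad f_b=(-1)^bc_b+Z(-u)f_{b+1}\quad(0\le b<B),
$$
so that $f_0=R(-u)$. Multiplication by $u_n-u$ with $u_n>0$ increases $\var$ by at
least one \cite[Part V, Chapter 1]{PS}. Also, the constant $(-1)^bc_b$ and the lowest
term of $Z(-u)f_{b+1}$ have opposite signs. By \eqref{eq:Z} we get
$\var f_b\ge\var f_{b+1}+d-1$, whence
$$
\var R(u)+\var R(-u)\ge dB=\deg R .
$$
Two successive nonzero terms of $R$ whose degrees differ by $g$ contribute at most
$\min(g,2)$ to the left-hand side, and these differences add up to $\deg R$. So every
$g$ is at most $2$. This proves $\rho_{j+1}(x_0)\ne0$.

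Finally, let $\theta=\pi/d$, $a=db$ and
$t_n=(-1)^b\sin^n\theta\,\frac{d^nT_a}{dx^n}(x_0)$. Chebyshev's differential equation gives
$$
t_0=1,\qquad t_1=0,\qquad t_{n+2}=(2n+1)t_{n+1}\cot\theta+(n^2-a^2)t_n .
$$
Thus $t_j$ is an even or odd polynomial in $\cot\theta$, with integer coefficients and
leading term $-a^2(2j-3)!!\cot^{j-2}\theta$. The equation $\rho_j(x_0)=0$ says that
$\sum_{b\ge1}\binom{2M}{M-db}t_j=0$, and the leading terms do not cancel. As
$\cot\theta\ne0$, the number $\cot^2\theta$ has degree at most $(j-2)/2$ over
$\mathbb Q$. Its degree is that of $\cos(2\pi/d)$, namely $\varphi(d)/2$. \qed

\medskip
We now estimate $\rho_j$ for even $d$. For real parameters $\gamma,\theta,\beta$ and
$\re w>0$, let
$$
F(w)=\log\bigl(1+\cosh(w-i\beta)\bigr)-\gamma\log(\cosh w-\cos\theta).
$$
Writing $w=\sigma+i\alpha$ and $\tau=\cosh\sigma$, we have
\begin{align*}
\re F(w)&=g_\beta(\alpha):=\log\bigl(\tau+\cos(\alpha-\beta)\bigr)-\frac\gamma2\log\Delta(\alpha),\\
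\Delta(\alpha)&:=\bigl(\tau-\cos(\theta+\alpha)\bigr)\bigl(\tau-\cos(\theta-\alpha)\bigr)
=(\tau\cos\theta-\cos\alpha)^2+(\tau^2-1)\sin^2\theta .
\end{align*}
Call $w_0$ a \emph{dominant saddle} if $\re w_0>0$, $F'(w_0)=0$, $\re F''(w_0)>0$, and
$w_0$ is the only point modulo $2\pi i$ where $\re F$ attains its maximum on the
vertical line through $w_0$.

The function $\mu(\sigma)=\max_\alpha g_\beta(\alpha)$ is convex by the three lines
theorem, and a dominant saddle gives a strict local minimum of $\mu$. So there is at
most one dominant saddle modulo $2\pi i$. By the implicit function theorem and
compactness of the circle, it persists under small changes of the parameters and
depends analytically on them.

\begin{lem}\label{lem:saddle}
Let $0<\gamma<1$ and $0\le\beta=\theta\le\pi/4$. Then there is a dominant saddle $w_0$
with $0\le\im w_0\le\theta$. For fixed $\theta>0$, the analytic function
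$\gamma\mapsto\im F(w_0)$ is not affine.
\end{lem}
\pf Fix $\sigma>0$. We claim that $g=g_\theta$ has a unique maximum point modulo
$2\pi$, that it lies in $[0,\theta]$, and that $g''<0$ there. This is clear for
$\theta=0$, so let $\theta>0$. We have $g(\alpha)>g(-\alpha)$ for $0<\alpha<\pi$, and
$g$ is strictly decreasing on $[\theta,\pi]$. On $[0,\theta]$,
$$
g'=\frac\gamma2a_+\Bigl(\kappa\frac{a_-}{a_+}-1\Bigr),\qquad
a_\pm=\frac{\sin(\theta\pm\alpha)}{\tau-\cos(\theta\pm\alpha)},\qquad
\kappa=1+\frac2\gamma\cdot\frac{\tau-\cos(\theta-\alpha)}{\tau+\cos(\theta-\alpha)} .
$$
Here $\kappa>1$, $\kappa'\le0$ and $g'(0)>0>g'(\theta)$. At a zero of $g'$ we have
$0<a_-<a_+$, so all factors on the right of
$$
\frac{a_+-a_-}{a_++a_-}
=\frac{\sin\alpha\,(\tau\cos\theta-\cos\alpha)}{\sin\theta\,(\tau\cos\alpha-\cos\theta)}
$$
are positive. The numerator has positive derivative and the denominator decreases.
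Hence $(a_-/a_+)'<0$ and $g''<0$ at every zero of $g'$ in $[0,\theta]$. The claim follows.

The maximum point is therefore a smooth function of $\sigma$. Moreover,
$\mu(\sigma)\ge g(\theta)\to\infty$ both as $\sigma\to0$ and as $\sigma\to\infty$. At a
minimum of $\mu$ both partial derivatives of $\re F$ vanish, and $\re F''=-g''>0$. This
gives the dominant saddle.

Now let $\theta>0$ and $X=\cosh w_0-\cos\theta$. Then $\re X>0$, and the derivative of
$\im F(w_0)$ with respect to $\gamma$ is $-\arg X$. The equation $F'(w_0)=0$ reads
\begin{equation}\label{eq:sad}
\tanh\frac{w_0-i\theta}2\cdot\frac{\cosh w_0-\cos\theta}{\sinh w_0}=\gamma .
\end{equation}
On the half-strip $\re w_0\ge0$, $0\le\im w_0\le\theta$, the left-hand side tends to $1$
at infinity and vanishes only at $i\theta$, where it is asymptotic to
$(w_0-i\theta)^2/2$. So, as $\gamma\to0$, we have $w_0-i\theta\sim\sqrt{2\gamma}$ and
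$X\sim i\sqrt{2\gamma}\sin\theta$. Thus $\arg X$ tends to $\pi/2$ without attaining this
value, and it is not constant. \qed

\medskip
Fix $0<\varepsilon<1/2$. From now on, implied constants may depend on $\varepsilon$. At
the saddles of Lemma~\ref{lem:saddle} the four numbers
$$
1+\cosh(w_0-i\beta),\qquad\cosh w_0-\cos\theta,\qquad\tanh\frac{w_0-i\beta}2,\qquad F''(w_0)
$$
have positive real parts, and we use principal branches for them. Also
$|\im w_0|<\pi$ and $\tau\cos\theta>\cos\beta$, where $\tau=\cosh(\re w_0)$. By
compactness, there is $\delta\in(0,\pi/4)$ such that the dominant saddle exists and has
all these properties on a neighbourhood of
$$
K=\{(\gamma,\theta,\beta):\ \varepsilon\le\gamma\le1-\varepsilon,\quad
0\le\beta\le\theta\le\pi/4,\quad\theta-\beta\le\delta\}.
$$
For $\beta=0$, uniqueness shows that $w_0$ is real. We may therefore define real
analytic functions $\chi$ and $\psi$ near $K$ by
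$$
\beta\chi=-\im F(w_0),\qquad
\beta\psi=\frac12\arg F''(w_0)-\arg\tanh\frac{w_0-i\beta}2 .
$$
At $\beta=0$ we have $\partial F/\partial\beta=-i\tanh(w/2)$ and
$\cosh w_0=(\gamma+\cos\theta)/(1-\gamma)$. Hence
\begin{equation}\label{eq:chi}
\chi(\gamma,\theta,0)=\tanh\frac{w_0}2=\sqrt{\gamma-(1-\gamma)\tan^2(\theta/2)} .
\end{equation}
Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lem}\label{lem:phase}
Let $d$ be even with $4\le d\le M^{9/20}$. Suppose that $(j/M,\theta,\pi/d)\in K$ and
$\rho_j(\cos\theta)=0$. Then, with $\chi$ and $\psi$ evaluated at this point,
$$
\left\|\frac{M\chi+\psi}d-\frac12\right\|\ll\frac1M .
$$
\end{lem}
\pf Put $\gamma=j/M$ and $\beta=\pi/d$. For $\re w>0$ and any $v$,
\begin{align*}
\sum_{a\ge j}C^{(j)}_{a-j}(\cos\theta)e^{-aw}&=(2\cosh w-2\cos\theta)^{-j},\\
\sum_{a\in\mathbb Z}a\binom{2M}{M-a}e^{av}&=M(2+2\cosh v)^M\tanh\frac v2 .
\end{align*}
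Integrating along the vertical line $w=\sigma+i\alpha$ through $w_0$, we obtain
\begin{align*}
I(\beta')&:=\frac1{2\pi}\int_{-\pi}^\pi
\frac{(1+\cosh(w-i\beta'))^M}{(\cosh w-\cos\theta)^j}\tanh\frac{w-i\beta'}2\,d\alpha\\
&=\frac1{2^kM}\sum_{a=j}^Ma\binom{2M}{M-a}C^{(j)}_{a-j}(\cos\theta)e^{-ia\beta'} .
\end{align*}
Averaging over $\beta'=\pm\beta,\pm3\beta,\ldots,\pm(d-1)\beta$ gives
\begin{equation}\label{eq:avg}
\rho_j(\cos\theta)=\frac{2^{k+1}M}d\re\bigl(I(\beta)+I(3\beta)+\cdots+I((d-1)\beta)\bigr).
\end{equation}
Since $w_0$ is a dominant saddle and $K$ is compact, Laplace's method yields, uniformly,
\begin{equation}\label{eq:lap}
I(\beta)=\frac{\tanh((w_0-i\beta)/2)}{\sqrt{2\pi MF''(w_0)}}\,e^{MF(w_0)}\bigl(1+O(1/M)\bigr).
\end{equation}

We claim that there is $c=c(\varepsilon)>0$ with
$g_{\beta'}(\alpha)\le\re F(w_0)-c\beta^2$ for all $\alpha$ and all
$\beta'\in[3\beta,\pi]$. It suffices to take $0\le\alpha\le\pi$. As
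$\tau\cos\theta-\cos\beta\gg1$, the function $\Delta$ increases on $[\beta,\pi]$, and
$\Delta(2\beta)-\Delta(\beta)\gg\beta^2$. So for $\alpha\ge2\beta$ we have
$g_{\beta'}(\alpha)\le g_\beta(\beta)-c\beta^2$. For $\alpha\le2\beta$, put
$\alpha'=\min(\alpha,\beta)$. Then $\Delta(\alpha)\ge\Delta(\alpha')$ and
$\pi\ge\beta'-\alpha\ge(\beta-\alpha')+\beta$, so that
$g_{\beta'}(\alpha)\le g_\beta(\alpha')-c\beta^2$. This proves the claim.

Since $M\beta^2\gg M^{1/10}$, the terms of \eqref{eq:avg} after the first are absorbed
by the error in \eqref{eq:lap}. The main term of \eqref{eq:lap} has argument
$-\beta(M\chi+\psi)$, so the cosine of this angle is $O(1/M)$. \qed

\section{Proof of Theorems}\label{sec:proof}
\noindent{\it Proof of Theorem \ref{thm:all}.}
Let $E_{m,k}$ be the set of $d\ge3$ in $\mathcal D_{m,k}$ with $\rho_j(x_0)=0$. The formula
for $D_{m,k}$ and the restrictions on $E_{m,k}$ follow from Lemmas~\ref{lem:res}
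and~\ref{lem:sign}. The polynomial $P^*_{m,k}=L^*_{m,k}A_{m,k}$ is the quotient of
$P_{m,k}$ by a monic integer polynomial, so it lies in $\mathbb Z[q]$.

Both $D_{m,k-1}$ and $D_{m,k}$ divide $L_{m,k}$. For $k\ge1$ and $d\in\mathcal D_{m,k}$,
Lemma~\ref{lem:sign} shows that $\rho_j(x_0)$ and $\rho_{j+1}(x_0)$ are not both zero.
This gives \eqref{eq:pair}. \qed

\medskip
Theorem~\ref{thm:small} rests on the following statement. In its proof we use the fact
that, for fixed $\lambda>0$, every interval of length $d^\lambda$ contains
$d^{\lambda-o(1)}$ integers prime to $d$. Indeed, by inclusion--exclusion their number
differs from $d^{\lambda-1}\varphi(d)$ by at most the number of divisors of $d$.

\begin{thm}\label{thm:bulk}
Let $0<\varepsilon<1/2$ and $\eta>0$. If $M$ is large enough and
$\varepsilon\le j/M\le1-\varepsilon$, then every $d\in E_{m,k}$ is less than $M^\eta$.
\end{thm}
\pf Suppose that $d\in E_{m,k}$ and $d\ge M^\eta$. By Lemma~\ref{lem:res}, $\rho_j$
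vanishes at $\cos(p\pi/d)$ for every $p$ prime to $d$. Constants may now depend on
$\eta$ as well.

\smallskip
\emph{Case 1: $d\le M^{9/20}$.} Let $\gamma=j/M$, and let $N$ be the integer with
\begin{equation}\label{eq:N}
d^{-3/2}\le Md^{-N-1}<d^{-1/2}.
\end{equation}
Then $2\le N\le1/\eta+1/2$. The function \eqref{eq:chi} is not a polynomial in $\theta$ on
any interval. By compactness in $\gamma$, the maximum of
$|\partial_\theta^N\chi(\gamma,\theta,0)|$ over $\delta/3\le\theta\le2\delta/3$ is
therefore $\gg1$. By uniform continuity, for large $d$ there is an interval
$J\subset[\delta/4,\delta]$ of length $\gg1$ on which $(\gamma,\theta,\pi/d)\in K$ and
$|\partial_\theta^N\chi(\gamma,\theta,\pi/d)|\asymp1$. Put
$$
H(t)=\frac1d\,(M\chi+\psi)\Bigl(\gamma,\frac{t\pi}d,\frac\pi d\Bigr)-\frac12 .
$$
Then $|H^{(N)}(t)|\asymp Md^{-N-1}$ whenever $t\pi/d\in J$.

Choose integers $p_0<\cdots<p_N$ prime to $d$, with all $p_r\pi/d\in J$ and
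$p_N-p_0\le d^{1/(4N^2)}$. Let $W=\prod_{r<s}(p_s-p_r)$, so that $W\le d^{1/4}$. By the
mean value theorem for divided differences,
$$
\sum_{r=0}^N\frac{W}{\prod_{s\ne r}(p_r-p_s)}\,H(p_r)=\frac W{N!}H^{(N)}(t)
\quad\text{for some }t\in[p_0,p_N].
$$
The coefficients on the left are integers. So, by Lemma~\ref{lem:phase}, the left-hand
side is within $O(W/M)$ of an integer. The right-hand side is $O(d^{-1/4})$ by
\eqref{eq:N}, so this integer is $0$. Hence $Md^{-N-1}\ll1/M$. By \eqref{eq:N} this
gives $M\ll d^{3/2}\le M^{27/40}$, a contradiction.

\smallskip
\emph{Case 2: $d>M^{9/20}$.} We show that $\rho_j$ has too few zeros near $1$. For
$j\le a\le M$, put $G_a(x)=C^{(j)}_{a-j}(x)/C^{(j)}_{a-j}(1)$. By the three-term
recurrence, the quotients $t_a=G_{a+1}/G_a$ satisfy $t_j=x$ and
$$
(a+j)(t_a-1)=2a(x-1)+(a-j)\frac{t_{a-1}-1}{t_{a-1}} .
$$
Since $(a-j)/(a+j)\le1-\varepsilon$, induction gives $|t_a-1|\le\varepsilon/2$ for complex
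$x$ with $|x-1|\le\varepsilon^2/8$. It also gives $t_a'(1)=(2a+1)/(2j+1)$. Applying
Cauchy's estimate to $\log t_a$ and summing, we get
\begin{equation}\label{eq:ratio}
\frac{G_a(x)}{G_{a_0}(x)}=\exp\left(\frac{a^2-a_0^2}{2j+1}(x-1)+O\bigl(|a-a_0|\,|x-1|^2\bigr)\right)
\end{equation}
for $j\le a,a_0\le M$ and $|x-1|\le\varepsilon^2/16$.

Let $v_a=a\binom{2M}{M-a}\binom{a+j-1}{2j-1}$, where the last factor is $C^{(j)}_{a-j}(1)$.
Each of the three factors is log-concave in $a$, and the middle one gives
$$
\frac{v_{a-1}v_{a+1}}{v_a^2}\le\frac{M-a}{M-a+1}\le e^{-1/M}.
$$
Thus $\log v_a+a^2/(2M)$ is concave. Let $a_0$ maximize $v_a$ among the multiples of $d$
in $[j,M]$. For $j\le a_0+bd\le M$, it follows that
\begin{equation}\label{eq:omega}
\omega_b:=\frac{v_{a_0+bd}}{v_{a_0}}\le\exp\left(-\frac{d^2}{2M}|b|(|b|-1)\right).
\end{equation}
Put
$$
f(x)=\sum_b(-1)^b\omega_b\frac{G_{a_0+bd}(x)}{G_{a_0}(x)}
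=\pm\frac{\rho_j(x)}{v_{a_0}G_{a_0}(x)},\qquad
y=\frac{\pi(2j+1)}{2a_0d}\asymp\frac1d .
$$
On the disc $|x-1|\le5y$ the function $f$ is holomorphic, and its $b$-th term has modulus
$\omega_be^{O(|b|)}$ by \eqref{eq:ratio}. As $M/d^2\le M^{1/10}$, \eqref{eq:omega} gives
$|f|\le\exp(O(M^{1/10}))$ there.

At $x=1+iy$ the $b$-th term equals
$$
\omega_b\exp\left(\frac{i\pi b^2d}{2a_0}+O(|b|/d)\right).
$$
The term $b=0$ is $1$. If $b^2d\le a_0$, then $|b|/d=o(1)$ and the real part of the term
is at least $-O(\omega_b|b|/d)$. By \eqref{eq:omega} these errors add up to
$O(M^{1/10}/d)$. If $b^2d>a_0$, then $|b|\ge2$ because $a_0\ge d$, and so
$\omega_b\le e^{-\varepsilon d/4}$. There are at most $M$ such terms, and
$|b|/d\le M^{1/10}$, so their sum is $o(1)$. Hence $\re f(1+iy)\ge1-o(1)$.

Apply Jensen's formula with centre $1+iy$ and radii $2y$ and $4y$. It shows that $f$ has
$O(M^{1/10})$ zeros in $[1-y,1]$. But this interval contains $\cos(p\pi/d)$ for
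$1\le p\le c\sqrt d$, with some $c=c(\varepsilon)>0$. The values of $p$ prime to $d$ give
$d^{1/2-o(1)}\ge M^{1/5}$ zeros, a contradiction. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:small}.}
The first assertion follows from Theorem~\ref{thm:bulk}. For the second, note that
$$
\deg L_{m,k}\ge\sum_{a=j}^M\varphi(a),\qquad
\deg L_{m,k}-\deg D_{m,k}\le1+\sum_{d\in E_{m,k}}\varphi(d).
$$
If $k\le\sqrt m$, the first sum is $\gg(k+1)m/\log m$ and the second is at most $k^2$.

If $k>\sqrt m$, the estimate $\sum_{a\le x}\varphi(a)=3x^2/\pi^2+O(x\log x)$ shows that
the first sum is at least an absolute constant times $km$. Fix $0<\varepsilon<1/2$. For
large $m$, every $d\in E_{m,k}$ has $\varphi(d)\le\varepsilon m$. This follows from
Theorem~\ref{thm:all} when $k<\varepsilon m$ or $k>(1-\varepsilon)m$, and from the first
assertion otherwise. Since $|E_{m,k}|\le k$, the second sum is at most $\varepsilon km$.
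As $\varepsilon$ is arbitrary, the result follows. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:almost}.}
(i) Fix $0<\varepsilon<1/4$. For even $d\ge4$, write
$\chi_d(\gamma)=\chi(\gamma,\pi/d,\pi/d)$, and define $\psi_d$ likewise. By
\eqref{eq:chi}, $\chi_d''$ tends to $-\frac14\gamma^{-3/2}$ uniformly on
$[\varepsilon,1-\varepsilon]$ as $d\to\infty$. By Lemma~\ref{lem:saddle}, each $\chi_d''$
has only finitely many zeros there. We can therefore delete from
$[\varepsilon,1-\varepsilon]$ finitely many open intervals, of total length at most
$\varepsilon$, so that $|\chi_d''|\asymp1$ on the remaining set $\Gamma$, uniformly in $d$.

By Theorem~\ref{thm:bulk}, for large $M$ and $j/M\in\Gamma$ only $d\le M^{1/10}$ can lie
in $E_{m,M-j}$. Fix such a $d$, call $j$ \emph{bad} if $d\in E_{m,M-j}$, and put
$$
H(t)=\frac{M\chi_d(t/M)+\psi_d(t/M)}d-\frac12 .
$$
Then $|H''|\asymp1/(dM)$ on $M\Gamma$. Suppose that $j-r<j<j+s$ are bad and lie in an
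interval of length at most $M^{1/4}$ contained in $M\Gamma$. For some $t$ in this interval,
$$
sH(j-r)-(r+s)H(j)+rH(j+s)=\tfrac12rs(r+s)H''(t).
$$
By Lemma~\ref{lem:phase}, the left-hand side is within $O((r+s)/M)$ of an integer. The
right-hand side is $o(1)$, so that integer is $0$, and $rs\ll d$. Taking the first, middle
and last bad values, we see that the interval contains $O(\sqrt d)$ of them.

Thus $M\Gamma$ contains $O(\sqrt d\,M^{3/4})$ bad values. Summing over $d\le M^{1/10}$, we
find that $E_{m,k}$ is nonempty for at most $3\varepsilon M+O(M^{9/10})$ values of $k$.
As $\varepsilon$ is arbitrary, (i) follows.

(ii) Fix an even $d$ with $4\le d\le k$, and a residue $0\le r<d$. For
$M\equiv r\pmod d$, formula \eqref{eq:rho} becomes
$$
\pm\rho_j(x_0)=\sum_{0\le n\le(k-r)/d}(-1)^n(M-r-dn)\binom{2M}{r+dn}C^{(M-k)}_{k-r-dn}(x_0).
$$
The right-hand side is a polynomial in $M$ of degree at most $k+1$. To see that it is
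nonzero, choose an integer $M_0\ne r$ with $r\le2M_0<r+d$, which is possible since $d\ge4$.
At $M=M_0$ only the term $n=0$ survives. Its last factor is the coefficient of $s^{k-r}$ in
$(1-2x_0s+s^2)^{k-M_0}$. This is nonzero, because $x_0>0$ and $0\le k-r\le2(k-M_0)$.

So each pair $(d,r)$ accounts for at most $k+1$ values of $m$. There are at most
$k(k+2)/4$ such pairs. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:even}.}
Let $l=m-k\ge1$. By \eqref{eq:At} and \eqref{eq:explt}, the poles of $\widetilde A_{m,k}$
are simple and are zeros of the stated least common multiple. The factors of the latter
are the $\Phi_d$ with $d=2e+1$, $1\le e\le m$ and $l\le e+dB$, where
$B=\lfloor(m-e)/d\rfloor$. Fix such a $d$.

Take the primitive $d$-th root of unity $\zeta=-e^{i\pi/d}$. Then
$h_n^{(l+1)}(\zeta^2)=(-\zeta)^nC_n^{(l+1)}(x_0)$. By \eqref{eq:der}, the last factor of
\eqref{eq:explt} takes at $\zeta$ the value
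$$
\frac{(-\zeta)^{a-l}}{2^l\,l!}\,\frac{d^lV_a}{dx^l}(x_0).
$$
Only the terms with $a=e+db$ can be singular at $\zeta$. For these, $\zeta^a=\zeta^e$ and
$V_a(x)=V_e(x)V_b(T_d(x))$. Hence the residue of $\widetilde A_{m,k}$ at $\zeta$ is a
nonzero multiple of the coefficient of $u^l$ in
$$
V_e(x_0+u)\,\widetilde\Pi\bigl(T_d(x_0+u)\bigr)=V_e(x_0+u)\sum_{b=0}^B\tilde c_bZ(u)^b,
$$
where all $\tilde c_b>0$ by Lemma~\ref{lem:zeros}.

The zeros of $V_e$ are $\cos((2n-1)\pi/d)$ for $1\le n\le e$. So $V_e(x_0+u)$ is a positive
combination of $u,u^2,\ldots,u^e$. By \eqref{eq:Z}, the residue is nonzero exactly when
$2b+1\le l\le e+db$ for some $0\le b\le B$. There is a gap between the ranges for $b$ and
$b+1$ only if $(d-2)b+e<2$, that is, only if $d=3$ and $b=0$. This gap consists of $l=2$.
It occurs when $B\ge1$, that is, when $m\ge4$. \qed

\section{The Reduced Coefficients for $m\le5$}\label{sec:table}
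Table~\ref{t:a} is obtained by cancelling common factors in the values of $P_{m,k}(q)$
listed in \cite{GZ}. In each case the denominator is $L^*_{m,k}$, as
Theorem~\ref{thm:all} requires.

\begin{table}[h]
\caption{The fractions $A_{m,k}(q)$ in lowest terms.\label{t:a}}
{\footnotesize
\begin{center}
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$k\setminus m$&1&2&3&4&5\\\hline
0&$\dfrac1{\Phi_2}$&$\dfrac1{\Phi_3}$&$\dfrac1{\Phi_2\Phi_4}$&$\dfrac1{\Phi_5}$&$\dfrac1{\Phi_2\Phi_3\Phi_6}$\\\hline
1&&$\dfrac1{\Phi_2\Phi_3}$&$\dfrac2{\Phi_3\Phi_4}$&$\dfrac{3q^2+4q+3}{\Phi_2\Phi_4\Phi_5}$&$\dfrac{2(2q^2+q+2)}{\Phi_3\Phi_5\Phi_6}$\\\hline
2&&&$\dfrac2{\Phi_2\Phi_3\Phi_4}$&$\dfrac{5q^2+8q+5}{\Phi_3\Phi_4\Phi_5}$&$\dfrac{9q^4+19q^3+29q^2+19q+9}{\Phi_2\Phi_3\Phi_4\Phi_5\Phi_6}$\\\hline
3&&&&$\dfrac{5q^2+8q+5}{\Phi_2\Phi_3\Phi_4\Phi_5}$&$\dfrac{2(7q^2+11q+7)}{\Phi_3\Phi_4\Phi_5\Phi_6}$\\\hline
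4&&&&&$\dfrac{2(7q^2+11q+7)}{\Phi_2\Phi_3\Phi_4\Phi_5\Phi_6}$\\\hline
\end{tabular}
\end{center}}
\end{table}

The exception in Theorem~\ref{thm:even} first appears at $m=4$, where
$$
\widetilde A_{4,2}(q)=\frac{(q^2+q+1)(5q^4+q^3+9q^2+q+5)}{[9][7][5]}
=\frac{5q^4+q^3+9q^2+q+5}{\Phi_5\Phi_7\Phi_9}.
$$

\section{Further Remarks}\label{sec:rem}
Theorem~\ref{thm:all} also accounts for the cyclotomic factors visible in the table of
$P_{m,k}(q)$ in \cite{GZ}. Suppose that $d\ge2$ divides exactly $\nu\ge1$ of the integers
$m+1-k,\ldots,m+1$. Then $\Phi_d^{\nu-1}$ divides $P_{m,k}(q)$, and this is the exact
power when $d$ is odd.

We conjecture that $E_{m,k}$ is always empty, that is, $D_{m,k}=L^*_{m,k}$ for all
$0\le k<m$. What remains is a Diophantine question, because the residues at roots of even
order do change sign. For example, if $d=4$, $k=5$ and $M\equiv1\pmod4$, then
$$
\rho_j(x_0)=\pm\frac{M(M-1)(M-5)}{15}\,\bigl(M^3-59M^2+336M-534\bigr),
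$$
and the cubic has a zero strictly between $52$ and $53$.

\end{document}
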